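\documentclass[journal,onecolumn,10pt]{IEEEtran}
\usepackage{cite}
\usepackage{amsmath,amssymb,amsfonts}
\newtheorem{definition}{Definition}
\newtheorem{proposition}{Proposition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}

\begin{document}

\title{Output-Constrained Lossy Source Coding\\ via Bipartite Matching}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A short, self-contained proof is given for the formula of Xie, Li, Chen, and Zhang for the quadratic Gaussian distortion-rate function of output-constrained lossy source coding with limited common randomness. The encoder and the decoder each pair their codewords one-to-one with a list of independent samples. The output then has exactly the prescribed law for every codebook, so neither a soft covering lemma nor a correction of marginals is needed. The distortion is controlled by K\"onig's edge-coloring theorem and comes within $O(n^{-1}\log n)$ of the limit at blocklength $n$. The same scheme also proves the single-letter characterization for general sources.
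\end{abstract}

\section{Introduction}

\IEEEPARstart{A}{ compressed} image can be close to the original in mean squared error and still look unnatural. Blau and Michaeli \cite{BM19} captured this by constraining the law of the reconstruction as well as its distortion. In the strictest form of such a constraint, the reconstruction must be an independent and identically distributed (i.i.d.) sequence with a given marginal. This requirement appears in distribution-preserving quantization \cite{LKK10} and defines output-constrained lossy source coding \cite{SLY15}.

The best distortion then depends on how much randomness the two terminals share. Saldi, Linder, and Y\"uksel \cite{SLY15} and Wagner \cite{Wagner22} gave a single-letter characterization, and Wagner evaluated it when the source and the reconstruction are both standard Gaussian. Xie, Li, Chen, and Zhang \cite{XLCZ25} recast the characterization for squared error and obtained a closed form for an arbitrary pair of Gaussian laws, from which they derived bounds for rate-distortion-perception coding.

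The difficult half of these results is achievability, which \cite{XLCZ25} takes from \cite{SLY15,Wagner22}. The proofs known to us first build a system whose distributions are approximately right and then repair it. Following Cuff \cite{Cuff13}, Wagner applies the soft covering lemma twice, passes to a likelihood encoder through a total variation estimate, and finally modifies the decoder to make the output law exact. In related problems, Qu et al.\ \cite{QCYX25} use soft covering in Wasserstein distance, and Tian \cite{Tian26} uses the flatness of nested lattices followed by a transport step. Closest to our Gaussian argument is the work of Zou, Hussein, and Chen \cite{ZHC26} on spherical sources. They approximate the source law by mixtures of caps around random centers and correct the marginals by maximal coupling.

In this work, no distribution is approximated. The encoder hides the source block among dummy blocks, pairs this list with its codewords, and sends the index paired with the true block. The decoder pairs a list of its own with the whole codebook and outputs the block paired with the received codeword. Because both pairings are bijections, the index is exactly uniform and the output law is exactly right. It only remains to find good pairings, and for this it is enough that a nearly regular bipartite graph has a nearly perfect matching. We reprove \cite[Theorems 1 and 2]{XLCZ25} in this way, starting from the operational definition and invoking no coding theorem.

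Several ingredients are borrowed. The doubly indexed random codebook is that of \cite{Cuff13,SLY15}. Spherical codebooks and cap estimates go back to Shannon \cite{Shannon59} and are applied to the present kind of problem in \cite{ZHC26}. Our converses are those of \cite{SLY15,Wagner22}, with the Gaussian one applied to whole blocks as in \cite{ZHC26}. The reformulation for squared error follows \cite{XLCZ25}. Hiding a sample among exchangeable copies is an old device in statistics, regular bipartite graphs appear in the reverse Shannon theorem \cite{BDHSW14}, and our bound on a binomial degree is the counterpart of the second-moment step in soft covering. What we believe to be new is the pairing scheme and its analysis through matchings.

Section \ref{sec:definition} sets up the problem and the scheme. Sections \ref{sec:general} and \ref{sec:Gaussian} treat general and Gaussian sources, and Section \ref{sec:conclusion} concludes. The complete proof of the Gaussian formula consists of Section \ref{sec:definition} and Appendix \ref{app:Gaussian}.

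Entropy, differential entropy, and mutual information are written $H$, $h$, and $I$, and are measured in nats. We write $[m]:=\{1,\ldots,m\}$ and $(a)_+:=\max\{a,0\}$, and $p^n$ is the $n$-fold product of a law $p$. For vectors, $x\cdot y$ and $|x|$ are the Euclidean inner product and length. All alphabets are standard Borel spaces.

\section{Problem Definition}\label{sec:definition}

Fix laws $p_X$ and $p_{\hat X}$ on an alphabet $\mathcal X$, a measurable distortion measure $\Delta:\mathcal X\times\mathcal X\to[0,\infty)$, and rates $R,R_c\in[0,\infty)$. The source block is $X^n\sim p_X^n$. The terminals share a seed $K$, uniform on a finite set $\mathcal K$ and independent of $X^n$. A stochastic encoder turns $(X^n,K)$ into a message $J$ in a finite set $\mathcal J$, and a stochastic decoder turns $(J,K)$ into $\hat X^n$.

\begin{definition}
Such a system is \emph{admissible} if $|\mathcal J|\le e^{nR}$, $|\mathcal K|\le e^{nR_c}$, and $\hat X^n\sim p_{\hat X}^n$. The distortion-rate function $D(R,R_c|p_X,p_{\hat X})$ is the infimum of $\frac1n\sum_{t=1}^n\mathbb E[\Delta(X_t,\hat X_t)]$ over all $n$ and all admissible systems.
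\end{definition}

In any admissible system, $X^n\leftrightarrow(J,K)\leftrightarrow\hat X^n$ is a Markov chain, and
\begin{align}
I(X^n;J,K)=I(X^n;J|K)\le nR,\qquad I(\hat X^n;J,K)\le H(J,K)\le n(R+R_c).\label{eq:rates}
\end{align}

We now describe the scheme. Let $M:=\lfloor e^{nR}\rfloor$ and $N:=\lfloor e^{nR_c}\rfloor$, so that $M\ge e^{nR}/2$ and $MN\ge e^{n(R+R_c)}/4$. Fix codewords $\mathbf u(j,k)$ for $(j,k)\in[M]\times[N]$. A \emph{pairing rule} takes $m$ codewords and a list of $m$ blocks and chooses, possibly at random, a bijection between the codeword indices and the list positions. The block assigned to a codeword is its \emph{partner}. The list together with the choices made by the rule is called a \emph{pairing}.
\begin{itemize}
\item The encoder draws $M-1$ independent dummy blocks from $p_X^n$ and inserts $X^n$ among them at a uniformly random position $T$. It pairs this list with $\mathbf u(1,K),\ldots,\mathbf u(M,K)$ and sends the index $J$ assigned to position $T$.
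\item The decoder draws $MN$ independent blocks from $p_{\hat X}^n$, pairs them with all $MN$ codewords, and outputs the partner of $\mathbf u(J,K)$.
\end{itemize}

\begin{proposition}\label{prop:exact}
For every codebook and all pairing rules, the scheme is admissible. Moreover, given $K$, the message $J$ is uniform on $[M]$ and independent of the two pairings.
\end{proposition}
\begin{IEEEproof}
The encoder's list is i.i.d.\ whatever the values of $T$ and $K$, and the rule does not see $T$. Hence, given $K$, the position $T$ is uniform and independent of the two pairings. The same is then true of its image $J$ under the encoder's bijection. It follows that $(J,K)$ is uniform on $[M]\times[N]$ and independent of the decoder's pairing. So the decoder reads its list at a uniform position independent of that list, and $\hat X^n\sim p_{\hat X}^n$.
\end{IEEEproof}

Thus, conditionally on $(J,K)=(j,k)$, the blocks $X^n$ and $\hat X^n$ are distributed as the partners of $\mathbf u(j,k)$ in two independent pairings with fresh i.i.d.\ lists.

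Good pairings will come from K\"onig's theorem \cite{Konig16}, \cite[Proposition 5.3.1]{Diestel17}: \emph{the edges of a finite bipartite graph with all degrees at most $d$ can be partitioned into $d$ matchings}, some possibly empty.

\begin{proposition}\label{prop:matching}
Let $d\le m$ be positive integers. Consider a random bipartite graph with $m$ vertices on each side and $\bar e$ edges in expectation, in which every degree is stochastically dominated by $B\sim\mathrm{Bin}(m,d/m)$. One can select a random matching of expected size at least $\bar e/d-m/\sqrt d$ so that, given the graph, each edge is selected with probability at most $1/d$.
\end{proposition}
\begin{IEEEproof}
At each vertex in turn, delete edges until its degree is at most $d$. The expected number of deletions is at most
\begin{align*}
2m\,\mathbb E[(B-d)_+]=m\,\mathbb E|B-d|\le m\sqrt d.
\end{align*}
Partition the remaining edges into $d$ matchings and select one uniformly.
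\end{IEEEproof}

\section{General Case}\label{sec:general}

As in \cite{XLCZ25}, we call $(p_X,p_{\hat X},\Delta)$ \emph{uniformly integrable} if each $\epsilon>0$ admits a $\delta>0$ with the following property: under every coupling of $p_X$ and $p_{\hat X}$, every set $\mathcal E\subseteq\mathcal X\times\mathcal X$ of probability at most $\delta$ satisfies $\mathbb E[\Delta(X,\hat X)1_{\mathcal E}(X,\hat X)]\le\epsilon$. For laws on $\mathbb R$, let $W_2^2$ denote the least mean squared difference over all couplings.

\begin{theorem}[{\cite{SLY15,Wagner22}, \cite[Theorem 1]{XLCZ25}}]\label{thm:general}
For uniformly integrable $(p_X,p_{\hat X},\Delta)$,
\begin{align}
D(R,R_c|p_X,p_{\hat X})=\inf\ \mathbb E[\Delta(X,\hat X)],\label{eq:general}
\end{align}
where the infimum is over Markov chains $X\leftrightarrow U\leftrightarrow\hat X$ with marginals $p_X$ and $p_{\hat X}$ such that $I(X;U)\le R$ and $I(\hat X;U)\le R+R_c$. If $\Delta(x,\hat x)=(x-\hat x)^2$ and both laws have finite second moments, then
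\begin{align}
D(R,R_c|p_X,p_{\hat X})=\inf\ \mathbb E[(X-Y)^2]+\mathbb E[(\hat X-\hat Y)^2]+W_2^2(p_Y,p_{\hat Y}),\label{eq:squared}
\end{align}
where the infimum is over $p_{Y|X}$ and $p_{\hat Y|\hat X}$ such that $\mathbb E[X|Y]=Y$, $\mathbb E[\hat X|\hat Y]=\hat Y$, $I(X;Y)\le R$, and $I(\hat X;\hat Y)\le R+R_c$.\footnote{In the arXiv statement of \cite[Theorem 1]{XLCZ25}, the last constraint is misprinted as a bound on $I(Y;\hat Y)$. The proof there uses $I(\hat X;\hat Y)$.}
\end{theorem}
\begin{IEEEproof}
See Appendix \ref{app:general}.
\end{IEEEproof}

\begin{remark}
The two information constraints have the same origin. A list of $m$ blocks can be paired well with $m$ random codewords once $\frac1n\log m$ exceeds the mutual information between a codeword symbol and a list symbol. The encoder uses this fact with $m=M$, and the decoder uses it with $m=MN$.
\end{remark}

\section{Gaussian Case}\label{sec:Gaussian}

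Let $\rho(r):=\sqrt{1-e^{-2r}}$.

\begin{theorem}[{\cite[Theorem 2]{XLCZ25}}]\label{thm:Gaussian}
If $\Delta(x,\hat x)=(x-\hat x)^2$, then
\begin{align}
D(R,R_c|\mathcal N(\mu_X,\sigma_X^2),\mathcal N(\mu_{\hat X},\sigma_{\hat X}^2))
=(\mu_X-\mu_{\hat X})^2+\sigma_X^2+\sigma_{\hat X}^2-2\sigma_X\sigma_{\hat X}\,\rho(R)\rho(R+R_c).\label{eq:Gaussian}
\end{align}
Moreover, for fixed parameters, there are admissible systems of length $n$ whose distortion exceeds (\ref{eq:Gaussian}) by $O(n^{-1}\log n)$.
\end{theorem}
\begin{IEEEproof}
See Appendix \ref{app:Gaussian}, which does not use Theorem \ref{thm:general}.
\end{IEEEproof}

\begin{remark}
Here the scheme has no parameter to tune. The codewords lie on a sphere, and each terminal picks the pairing of least total squared distance. The codeword then has correlation about $\rho(R)$ with the source and about $\rho(R+R_c)$ with the output, and these two numbers multiply. The proof needs no auxiliary test channel, typicality, uniform integrability, or slack in the rates.
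\end{remark}

\begin{remark}
With $\rho(\infty):=1$, the formula also holds when $R$ or $R_c$ is infinite. The converse is unchanged, and achievability follows by letting finite rates grow. The rate-distortion-perception bounds in \cite[Theorems 3 and 4]{XLCZ25} are deduced there from the two theorems above. That deduction is unaffected, and we do not repeat it.
\end{remark}

\section{Conclusion}\label{sec:conclusion}

Pairing codewords with independent samples enforces the output constraint by symmetry and reduces achievability to a count of degrees in a bipartite graph. The lists are exponentially long and use private randomness at both terminals, so the scheme is a proof device rather than a practical code. We have not determined whether the order $n^{-1}\log n$ in Theorem \ref{thm:Gaussian} is optimal.

\appendices

\section{Proof of Theorem \ref{thm:general}}\label{app:general}

\emph{Converse.} Given an admissible system, let $Q$ be uniform on $[n]$ and independent of it, and put $U:=(J,K,Q)$. Then $X_Q\leftrightarrow U\leftrightarrow\hat X_Q$ has the required marginals and the same distortion as the system. Since the source is i.i.d.,
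\begin{align*}
nI(X_Q;U)=\sum_{t=1}^nI(X_t;J,K)\le I(X^n;J,K),
\end{align*}
and the same holds for the reconstruction. By (\ref{eq:rates}), the chain is feasible in (\ref{eq:general}).

\emph{Achievability.} The pairing rule is supplied by the following lemma.

\begin{lemma}\label{lem:general}
Let $I(U;Z)<r$ and $m\ge e^{nr}/4$. Draw codewords $\mathbf U_1,\ldots,\mathbf U_m$ from $p_U^n$ and blocks $\mathbf Z_1,\ldots,\mathbf Z_m$ from $p_Z^n$, all independently. For large $n$, there is a pairing rule that marks all but an expected fraction $o(1)$ of the codewords and satisfies, for all $j$ and all measurable $\mathcal A$,
\begin{align}
\mathbb P\{\mathbf U_j\text{ is marked and its partner is in }\mathcal A\mid\mathbf U_1,\ldots,\mathbf U_m\}\le p^n_{Z|U}(\mathcal A|\mathbf U_j)\quad\text{a.s.}\label{eq:dominate}
\end{align}
\end{lemma}
\begin{IEEEproof}
Let $L$ be the density of $p_{UZ}^n$ with respect to $p_U^n\times p_Z^n$, and let $d:=n^2$. Join $j$ to $i$ with probability $\min\{1,dL(\mathbf U_j,\mathbf Z_i)/m\}$, using independent coins. The density $L$ integrates to one in either argument. So, given the sequence at a vertex, its degree is binomial with $m$ trials and success probability at most $d/m$. Also,
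\begin{align*}
\bar e\ge md\,\mathbb E\big[L(\mathbf U_1,\mathbf Z_1)1\{L(\mathbf U_1,\mathbf Z_1)\le m/d\}\big]=md\,p_{UZ}^n\{L\le m/d\}=md\,(1-o(1)),
\end{align*}
because $\frac1n\log L\to I(U;Z)<r$ in probability under $p_{UZ}^n$. Select a matching by Proposition \ref{prop:matching}, mark the codewords it covers, and extend it to a bijection. The expected marked fraction is at least $1-o(1)-1/n$. Summing over the possible partners of $\mathbf U_j$ bounds the left side of (\ref{eq:dominate}) by
\begin{align*}
\sum_{i=1}^m\frac1d\int_{\mathcal A}\frac{dL(\mathbf U_j,\mathbf z)}{m}\,p_Z^n(\mathrm d\mathbf z)=p^n_{Z|U}(\mathcal A|\mathbf U_j).
\end{align*}
\end{IEEEproof}

Fix a feasible chain $p_{XU\hat X}$. If $R=0$, then $X$ and $\hat X$ are independent, and a decoder that ignores its input suffices. If $R>0$, we may assume that both information constraints are strict. To see this, with probability $\eta$ replace $U$ by an erasure symbol and redraw $\hat X$ independently. Both mutual informations are multiplied by $1-\eta$. The distortion changes by $O(\eta)$, since uniform integrability makes $\Delta$ integrable under every coupling.

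Draw the codewords independently from $p_U^n$. Run the scheme with the rule of Lemma \ref{lem:general}, taking $(Z,r,m)=(X,R,M)$ at the encoder and $(\hat X,R+R_c,MN)$ at the decoder. All probabilities below include the random codebook. Let $G$ be the event that $\mathbf u(J,K)$ is marked in both pairings. By Proposition \ref{prop:exact}, $\mathbb P(G^c)\to0$. Given the codebook and $(J,K)$, the two pairings are independent and each satisfies (\ref{eq:dominate}). Multiplying the two bounds and averaging over the codeword gives
\begin{align}
\mathbb P\{(X_t,\hat X_t)\in\mathcal E,\ G\}\le p_{X\hat X}(\mathcal E)\quad\text{for all $t$ and all measurable $\mathcal E$}.\label{eq:joint}
\end{align}
Given $\epsilon$, take $\delta$ from the definition of uniform integrability, and choose $\tau$ with $p_{X\hat X}\{\Delta>\tau\}\le\delta/2$. For large $n$, (\ref{eq:joint}) implies $\mathbb P\{\Delta(X_t,\hat X_t)>\tau\}\le\delta$ for every $t$. Since $(X_t,\hat X_t)$ is a coupling of $p_X$ and $p_{\hat X}$, values above $\tau$ contribute at most $\epsilon$ to the distortion. Splitting the other values according to $G$ and using (\ref{eq:joint}) again, we obtain
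\begin{align*}
\mathbb E[\Delta(X_t,\hat X_t)]\le\epsilon+\mathbb E[\Delta(X,\hat X)]+\tau\,\mathbb P(G^c).
\end{align*}
Some codebook has distortion no larger than the average, and every codebook is admissible. This proves (\ref{eq:general}).

\emph{Squared error.} Uniform integrability follows from $(x-\hat x)^2\le2x^2+2\hat x^2$. For a chain $X\leftrightarrow U\leftrightarrow\hat X$, put $Y:=\mathbb E[X|U]$ and $\hat Y:=\mathbb E[\hat X|U]$. Given $U$, the errors $X-Y$ and $\hat X-\hat Y$ are independent and centered, so
\begin{align}
\mathbb E[(X-\hat X)^2]=\mathbb E[(X-Y)^2]+\mathbb E[(\hat X-\hat Y)^2]+\mathbb E[(Y-\hat Y)^2].\label{eq:pythagoras}
\end{align}
If the chain is feasible in (\ref{eq:general}), then $Y$ and $\hat Y$ are feasible in (\ref{eq:squared}) by the tower property and data processing, and the last term is at least $W_2^2(p_Y,p_{\hat Y})$. Conversely, given feasible $Y$ and $\hat Y$, couple them optimally, form the chain $X\leftrightarrow Y\leftrightarrow\hat Y\leftrightarrow\hat X$, and put $U:=(Y,\hat Y)$. Then $I(X;U)=I(X;Y)$ and $I(\hat X;U)=I(\hat X;\hat Y)$, and (\ref{eq:pythagoras}) holds with last term $W_2^2(p_Y,p_{\hat Y})$. This proves (\ref{eq:squared}).

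\section{Proof of Theorem \ref{thm:Gaussian}}\label{app:Gaussian}

For random vectors in $\mathbb R^n$, write $\langle A,B\rangle:=\frac1n\mathbb E[A\cdot B]$ and $\|A\|^2:=\langle A,A\rangle$. Put $\rho:=\rho(R)$ and $\hat\rho:=\rho(R+R_c)$. The theorem is trivial if a variance is zero. Otherwise, standardize both blocks so that each has law $\mathcal N(0,I_n)$. The original distortion equals
\begin{align*}
(\mu_X-\mu_{\hat X})^2+\sigma_X^2+\sigma_{\hat X}^2-2\sigma_X\sigma_{\hat X}\langle X^n,\hat X^n\rangle,
\end{align*}
so we must show that the supremum of $\langle X^n,\hat X^n\rangle$ is $\rho\hat\rho$.

\emph{Converse.} In an admissible system, let $Y^n:=\mathbb E[X^n|J,K]$ and $\hat Y^n:=\mathbb E[\hat X^n|J,K]$. We have $\|X^n-Y^n\|^2=1-\|Y^n\|^2$, and the Gaussian law maximizes entropy for a given second moment. Hence (\ref{eq:rates}) gives
\begin{align*}
nR\ge h(X^n)-h(X^n-Y^n)\ge-\frac n2\log(1-\|Y^n\|^2).
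\end{align*}
The same argument applies to $\hat X^n$ with rate $R+R_c$. Together with the Markov property, this yields
\begin{align}
\|Y^n\|\le\rho,\qquad\|\hat Y^n\|\le\hat\rho,\qquad\langle X^n,\hat X^n\rangle=\langle Y^n,\hat Y^n\rangle\le\rho\hat\rho.\label{eq:converse}
\end{align}

\emph{Achievability.} If $R=0$, an independent output attains $\rho\hat\rho=0$. Assume that $R>0$.

\begin{lemma}\label{lem:Gaussian}
Fix $r>0$ and let $m\ge e^{nr}/4$. Draw $\mathbf U_1,\ldots,\mathbf U_m$ uniformly from the sphere of radius $\sqrt n$ in $\mathbb R^n$ and $\mathbf Z_1,\ldots,\mathbf Z_m$ from $\mathcal N(0,I_n)$, all independently. Then, with $\pi$ ranging over the permutations of $[m]$,
\begin{align*}
\mathbb E\bigg[\max_\pi\frac1{nm}\sum_{j=1}^m\mathbf U_j\cdot\mathbf Z_{\pi(j)}\bigg]\ge\rho(r)-O(n^{-1}\log n).
\end{align*}
\end{lemma}
\begin{IEEEproof}
Let $d:=n^2$, with $n\ge2$ so large that $d\le m/2$. Choose $c\ge0$ so that the cap $\{x:x_1\ge c\}$ occupies a fraction $d/m$ of the unit sphere. This cap projects onto an $(n-1)$-dimensional ball of radius $\sqrt{1-c^2}$. If $v_n$ is the volume of the unit $n$-ball, the sphere has area $nv_n\le2nv_{n-1}$. Therefore
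\begin{align*}
\frac dm\ge\frac{(1-c^2)^{(n-1)/2}}{2n},\qquad\text{so}\qquad 1-c^2\le e^{-2r}(8n^3)^{2/(n-1)},
\end{align*}
and $c\ge\rho(r)-O(n^{-1}\log n)$.

Join $j$ to $i$ when the cosine of the angle between $\mathbf U_j$ and $\mathbf Z_i$ is at least $c$. By rotational symmetry, every degree is $\mathrm{Bin}(m,d/m)$, and $\bar e=md$. Proposition \ref{prop:matching} gives a matching of expected size at least $m(1-1/n)$. Extend it to a permutation. The average cosine over its $m$ pairs has expectation at least $c-2/n$.

This permutation uses only the directions of the $\mathbf Z_i$, which are independent of their lengths. Passing from cosines to normalized inner products thus multiplies the expectation by $\mathbb E|\mathbf Z_1|/\sqrt n$. This factor is at least $1-1/n$, because H\"older's inequality gives $(\mathbb E|\mathbf Z_1|)^2\ge(\mathbb E|\mathbf Z_1|^2)^3/\mathbb E|\mathbf Z_1|^4=n^2/(n+2)$.
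\end{IEEEproof}

Run the scheme with codewords on the sphere of radius $\sqrt n$, each terminal choosing the pairing that maximizes the sum of inner products. For a fixed codebook, let
\begin{align*}
V:=\mathbf u(J,K),\qquad A:=Y^n/\rho,\qquad B:=\hat Y^n/\hat\rho.
\end{align*}
Then $\|V\|=1$. The system is admissible, so $\|A\|\le1$ and $\|B\|\le1$ by (\ref{eq:converse}).

By Proposition \ref{prop:exact}, $\langle Y^n,V\rangle=\langle X^n,V\rangle$ is the expected average of the normalized inner products in the encoder's pairing. Likewise, $\langle\hat Y^n,V\rangle=\langle\hat X^n,V\rangle$ is the corresponding quantity for the decoder. Draw the codewords independently and uniformly, and apply Lemma \ref{lem:Gaussian} with $(r,m)=(R,M)$ and with $(r,m)=(R+R_c,MN)$. Averaged over the codebook, each of $\langle A,V\rangle$ and $\langle B,V\rangle$ is at least $1-O(n^{-1}\log n)$. Hence some codebook satisfies $\langle A+B,V\rangle\ge2-\delta_n$ with $\delta_n=O(n^{-1}\log n)$. For large $n$, the Cauchy--Schwarz inequality gives
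\begin{align*}
4-4\delta_n\le\langle A+B,V\rangle^2\le\|A+B\|^2\le2+2\langle A,B\rangle.
\end{align*}
Therefore
\begin{align*}
\langle X^n,\hat X^n\rangle=\rho\hat\rho\,\langle A,B\rangle\ge\rho\hat\rho\,(1-2\delta_n),
\end{align*}
which proves both assertions of Theorem \ref{thm:Gaussian}.

\end{document}
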